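\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}

\title{Total positivity of helices on projective spaces and quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

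\begin{abstract}
We determine the sign of every minor of the infinite matrix $(\dim\Hom(E_i,E_j))$, where $(E_i)_{i\in\bZ}$ is any helix obtained by mutation from Beilinson's collection on $\bP^n$ or Kapranov's collection on an odd-dimensional quadric. This matrix is totally nonnegative, and we factor it explicitly in a way which recovers Markov's equation on $\bP^2$. We also show that the Chern characters of the $E_i$ satisfy determinantal inequalities in every degree, and that the Serre operator of any proper subcollection has real, simple eigenvalues of one sign. These results follow from the fact that the classes of the $E_i$ form a convex polygon in the real Grothendieck group. We prove the same convexity for all three-dimensional noncommutative minifolds.
\end{abstract}

\maketitle

\section{Introduction}

On the projective plane, the numerical invariants of exceptional bundles are controlled by a single equation. The ranks in a full exceptional collection solve Markov's equation, and the dimensions of the Hom spaces can be read off from the ranks \cite{DL,Ru}. Gorodentsev and Rudakov \cite{GR} used helices and their mutations to produce exceptional bundles on every $\bP^n$, and a basic problem since then has been to find the numerical laws which these obey in higher dimensions. The equations are known: they say that the Serre operator is unipotent up to sign. Our subject is the accompanying inequalities.

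Much is understood when $n=3$. Nogin \cite{No} showed that the exceptional bases of $K_0(\bP^3)$ are all equivalent under mutations, signs and isometries, and Gould \cite{Go} classified the Chern characters which arise by mutation. Recently, Loginov and Orlov \cite{LO} proved a positivity theorem for the $4\times4$ Euler matrices of three-dimensional noncommutative minifolds, and used it to classify these matrices. Their classification passes through the character variety of a twice-punctured torus \cite{FW}, which is special to this dimension. For $n=4,6$, Eliseev \cite{El} has shown by means of congruences that the analogue of Nogin's theorem fails, so the Euler form alone does not tell us which bases occur. For general $n$, the inequalities we know of come from the work of Bondal and Polishchuk \cite{BP}: the helices in question have no higher forward Ext groups, and their endomorphism algebras are Koszul. Koszulity makes certain special minors nonnegative \cite{PP}. The nonnegativity of all minors is a strictly stronger property, which has been studied for graded algebras in \cite{RW,SV}.

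We establish this stronger property for all mutations in all dimensions. Let $X$ be $\bP^n$ with $n\geq1$, or a smooth quadric of odd dimension $n\geq3$, over the complex numbers, and put $N=n+1$. A helix $(E_i)_{i\in\bZ}$ on $X$ is {\it constructible} if it is obtained by finitely many mutations from the helix of Beilinson \cite{Be} or of Kapranov \cite{Ka} (see Section~\ref{sec:mutate}). The following combines Theorems~\ref{thm:examples} and~\ref{thm:factor} with Corollary~\ref{cor:minors}.

\begin{theorem}\label{thm:mainTP}
Let $(E_i)$ be a constructible helix on $X$.
\begin{enumerate}
\item For all $i_1<\dots<i_m$ and $j_1<\dots<j_m$ we have
$$\det\bigl(\dim\Hom(E_{i_a},E_{j_b})\bigr)_{a,b=1}^m\geq0.$$
The determinant is positive if and only if $i_a\leq j_a$ for all $a$, and $j_a\leq i_{a+N}-N$ for all $a\leq m-N$.
\item There are $N$-periodic sequences $x^{(1)},\dots,x^{(N)}$ of positive numbers, each with product one over a period, such that for $i<j$
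$$\dim\Hom(E_i,E_j)=\sum_{N\geq k_i\geq k_{i+1}\geq\dots\geq k_{j-1}\geq1}x_i^{(k_i)}x_{i+1}^{(k_{i+1})}\cdots x_{j-1}^{(k_{j-1})}.$$
\end{enumerate}
\end{theorem}

For the helix $(\cO(i))$ on $\bP^n$, all the weights equal one and part~(2) counts monomials. In general the weights are ratios of the determinants in our next result, which is proved in Section~\ref{sec:flag}. We write $\ch(E)=\sum_a\ch_a(E)h^a$, where $h$ is the hyperplane class and $\ch_a(E)\in\mathbb{Q}$.

\begin{theorem}\label{thm:mainChern}
Let $(E_i)$ be a constructible helix on $X$. For $0\leq k\leq n$ and $i_0<\dots<i_k$ we have
$$\det\bigl(\ch_a(E_{i_b})\bigr)_{a,b=0}^k>0.$$
\end{theorem}

The case $k=1$ says that slopes increase along the helix, and the case $k=2$ says that $\ch_2/\rank$ is a strictly convex function of the slope along it. Finally, we consider subcollections. The following sums up Theorem~\ref{thm:spectrum} and Corollary~\ref{cor:hpoly}.

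\begin{theorem}\label{thm:mainSerre}
Let $(E_i)$ be a constructible helix on $X$.
\begin{enumerate}
\item Let $\mathcal{A}$ be the triangulated category generated by $m$ of the objects $E_0,\dots,E_n$, where $1\leq m\leq n$. The Serre functor of $\mathcal{A}$ acts on $K_0(\mathcal{A})\otimes\bR$ with $m$ distinct real eigenvalues, all of sign $(-1)^{m-1}$.
\item For every term $E$ of the helix,
$$\sum_{m\geq0}\dim\Hom(E,E\otimes\omega_X^{-m})\,z^m=\frac{P_E(z)}{(1-z)^{N}},$$
where $P_E$ is a polynomial of degree $n$ with $n$ distinct negative roots.
\end{enumerate}
\end{theorem}

For $E=\cO_{\bP^n}$, the real-rootedness in part~(2) is a known property of Veronese rings, see \cite{Jo}.

The key to all three theorems is that the classes $[E_i]$ form a convex sequence in $K_0(X)\otimes\bR$ (Definition~\ref{def:convex}), and that mutation preserves convexity (Theorem~\ref{thm:mutate}). The second fact has close precedents in cluster theory. On classes, mutation is given by the formula for Fraser's braid group action on Grassmannians \cite{Fr}, which respects their cluster structure. Chekhov and Shapiro \cite{CS} realize the braid group action on unitriangular matrices by cluster transformations. Theorem~\ref{thm:mutate} is a version of the resulting positivity for infinite twisted polygons, and we give a direct proof. The factors in Theorem~\ref{thm:mainTP}(2) are the curls of Lam and Pylyavskyy \cite{LP}, and our other tools come from classical total positivity \cite{Pi}. What is new is the application to helices on varieties, together with the passage to subcollections.

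We note the limits of these results. The inequalities are necessary conditions on an exceptional basis, and we do not prove that they characterize the constructible ones. We prove convexity for all noncommutative minifolds of dimension three (Proposition~\ref{prop:three}), but leave open the case of arbitrary minifolds of higher dimension (Question~\ref{qu:all}).

\begin{notation}
Throughout, $V$ is a real vector space of dimension $N=n+1\geq2$. Given a volume form $\det$ on $V$ and vectors $(v_i)_{i\in\Lambda}$ indexed by a totally ordered set, we write $[I]$ for the determinant of the $v_i$, $i\in I$, taken in increasing order of the index. Similarly, $\omega(I)$ denotes the value of an alternating form $\omega$ on these vectors. Juxtaposition denotes disjoint union, so $[Jab]=[J\cup\{a,b\}]$.
\end{notation}

\section{Numerical helices and convex sequences}

In this section, we recall the linear algebra of helices and collect the facts about convex sequences that we need.

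Let $\chi$ be a nondegenerate bilinear form on $V$. A basis $(e_0,\dots,e_n)$ is {\it exceptional} if $\chi(e_i,e_i)=1$ for all $i$ and $\chi(e_j,e_i)=0$ for $j>i$. Put
$$R_yx=\chi(x,y)y-x,\qquad L_xy=\chi(x,y)x-y.$$
The {\it right} and {\it left mutations} replace two adjacent basis vectors $(x,y)$ by $(y,R_yx)$ and $(L_xy,x)$ respectively. They are mutually inverse, take exceptional bases to exceptional bases, and do not change the determinant of the basis.

Define $T\in GL(V)$ by
\begin{equation}\label{eq:T}
\chi(Tx,y)=(-1)^n\chi(y,x).
\end{equation}
Then $T$ is an isometry, and the Serre operator of $\chi$ is $(-1)^nT^{-1}$. For an exceptional basis we have
\begin{equation}\label{eq:round}
Te_0=R_{e_n}\cdots R_{e_1}e_0,
\end{equation}
since on both sides $\chi(-,e_0)$ takes the value $(-1)^n$ and $\chi(-,e_j)$ vanishes for $j\geq1$.

\begin{definition}
The {\it numerical helix} generated by an exceptional basis is the sequence $(e_i)_{i\in\bZ}$ with $e_{i+N}=Te_i$. A {\it thread} is a string of $N$ consecutive terms. A {\it mutation} of the helix is the helix generated by a mutation of one of its threads. The {\it Hom matrix} $H$ of the helix has entries $H_{ij}=\chi(e_i,e_j)$ for $i\leq j$ and $H_{ij}=0$ for $i>j$.
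\end{definition}

By (\ref{eq:round}), any two threads are related by mutations of bases. Hence all threads are exceptional bases with the same determinant, and $\det T=1$. {\it We always normalize the volume form so that threads have determinant one.} This normalization is unchanged by mutation. Comparing values on a thread gives
\begin{equation}\label{eq:chidet}
\chi(e_i,x)=\det(e_{i-n},\dots,e_{i-1},x)\qquad\text{for all }x\in V.
\end{equation}

\begin{definition}\label{def:convex}
A sequence $(v_i)_{i\in\Lambda}$ in $V$ is {\it convex} if $[I]>0$ for every $N$-element subset $I\subset\Lambda$. It is {\it weakly convex} if $[I]\geq0$ for every such $I$.
\end{definition}

Whether a numerical helix is convex depends only on the Gram matrix of one thread. We will repeatedly use the Pl\"ucker relation
\begin{equation}\label{eq:plucker}
[Jac][Jbd]=[Jab][Jcd]+[Jad][Jbc],
\end{equation}
where $a<b<c<d$ and $|J|=N-2$.

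\begin{lemma}\label{lem:ratio}
Let $(v_i)_{i\in\Lambda}$ be convex and fix $a<b$. Order the indices outside the interval $[a,b]$ by listing first those greater than $b$ and then those less than $a$, each in increasing order, and call this order $\prec$. For $|J|=N-1$ with $a,b\notin J$, put $\rho(J)=[Ja]/[Jb]$. Then $\rho(J)$ decreases when an element $p\in J$ is replaced by an element $q\notin J$ with $p\prec q$.
\end{lemma}
\begin{proof}
Let $J'=J\setminus\{p\}$. We have $a<b<p<q$, or $q<a<b<p$, or $p<q<a<b$. In each case (\ref{eq:plucker}) reads
$$[J'ap][J'bq]-[J'aq][J'bp]=[J'ab][J'pq],$$
and the right hand side is positive.
\end{proof}

\begin{lemma}\label{lem:strict}
Let $(v_i)_{i\in\bZ}$ be a weakly convex sequence in which any $N$ consecutive terms are linearly independent. Then it is convex.
\end{lemma}
\begin{proof}
Suppose $[I]=0$, with $\max I-\min I$ as small as possible. Let $a=\min I$, $c=\max I$ and $J=I\setminus\{a,c\}$. Since $I$ is not an interval, there is $b\notin I$ with $a<b<c$. By minimality, $[Jab]$ and $[Jbc]$ are positive. For any $d>c$, the left hand side of (\ref{eq:plucker}) vanishes, so $[Jcd]=0$. The vectors indexed by $Jc$ are independent, as $[Jbc]>0$. Thus all $v_d$ with $d>c$ lie in one hyperplane, a contradiction.
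\end{proof}

\begin{definition}
A {\it flag} on $V$ is a sequence of forms $\omega_k=\phi_1\wedge\dots\wedge\phi_k$, $1\leq k\leq N$, where $\phi_1,\dots,\phi_N$ is a basis of $V^*$. Equivalently, the $\omega_k$ are nonzero decomposable $k$-forms whose kernels are nested. We put $\omega_0=1$. The flag is {\it positive} on $(v_i)_{i\in\Lambda}$ if $\omega_k(I)>0$ for all $k$ and all $k$-element subsets $I\subset\Lambda$.
\end{definition}

For $k\geq2$, $|J|=k-2$ and $a<b<c$, any flag satisfies
\begin{equation}\label{eq:flag}
\omega_k(Jac)\,\omega_{k-1}(Jb)=\omega_k(Jab)\,\omega_{k-1}(Jc)+\omega_k(Jbc)\,\omega_{k-1}(Ja).
\end{equation}
This is (\ref{eq:plucker}) in $V/\ker\omega_k$, with the last vector chosen to span $\ker\omega_{k-1}/\ker\omega_k$. It yields the following classical criterion of Fekete.

\begin{lemma}\label{lem:fekete}
A flag is positive on $(v_i)_{i\in\bZ}$ provided that $\omega_k(I)>0$ for every $k$ and every interval $I$ with $k$ elements.
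\end{lemma}
\begin{proof}
Use induction on $k$, and then on $\max I-\min I$. If $I$ is not an interval, apply (\ref{eq:flag}) with $a=\min I$, $c=\max I$, $J=I\setminus\{a,c\}$ and any $b\notin I$ between $a$ and $c$.
\end{proof}

\section{Mutating convex helices}\label{sec:mutate}

In this section, we show that mutation preserves convexity, and deduce that constructible helices are convex. The idea is to carry out a mutation in two steps, first inserting the new vectors and only then removing the old ones.

\begin{lemma}\label{lem:insert}
Let $v_s,\dots,v_t$ be a weakly convex sequence spanning $V$, with $s\leq0$ and $t\geq N$. Let $K=\{2,\dots,N\}$ and
$$w=[0K]\,v_1-[1K]\,v_0.$$
The sequence remains weakly convex when $w$ is inserted between $v_1$ and $v_2$.
\end{lemma}
\begin{proof}
For $0<\epsilon<1$, all minors of the matrix $(\epsilon^{(i-j)^2})$ are positive, being positive multiples of generalized Vandermonde determinants. By the Cauchy--Binet formula, the vectors $\sum_j\epsilon^{(i-j)^2}v_j$ form a convex sequence, which tends to $(v_i)$ as $\epsilon\to0$. Since $w$ depends continuously on the $v_i$, we may assume that $(v_i)$ is convex.

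Let $J$ be a set of $N-1$ indices, and let $\Delta$ be the determinant of $w$ and the $v_j$, $j\in J$, in the order of the new sequence. Expanding $w$ gives
$$\Delta=\begin{cases}
0&\text{if }0,1\in J,\\
[1K][J0]&\text{if }1\in J,\ 0\notin J,\\
[0K][J1]&\text{if }0\in J,\ 1\notin J,\\
[0K][J1]-[1K][J0]&\text{if }0,1\notin J.
\end{cases}$$
Only the last case needs an argument. In the notation of Lemma~\ref{lem:ratio} with $(a,b)=(0,1)$, we must show that $\rho(K)\geq\rho(J)$. Now $K$ consists of the first $N-1$ indices in the order $\prec$. We may thus pass from $K$ to $J$ by replacing the elements of $K\setminus J$, one at a time, by the later elements of $J\setminus K$. Each step decreases $\rho$.
\end{proof}

\begin{theorem}\label{thm:mutate}
Every mutation of a convex numerical helix is convex.
\end{theorem}
\begin{proof}
Reversing the order of the indices and transposing $\chi$ takes numerical helices to numerical helices, preserves convexity, and interchanges left and right mutations. After reindexing, it therefore suffices to treat the mutation which replaces each pair $(e_{mN},e_{mN+1})$ by $(e_{mN+1},w_m)$, where
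$$w_m=\chi(e_0,e_1)\,e_{mN+1}-e_{mN}.$$
Let $K=\{2,\dots,N\}$, so that $[1K]=1$. By (\ref{eq:round}), $e_N=R_{e_n}\cdots R_{e_2}w_0$, so $w_0$ lies in the span of $e_2,\dots,e_N$. Hence $\chi(e_0,e_1)=[0K]$, and $w_0$ is the vector $w$ of Lemma~\ref{lem:insert}. In the same way, $w_m$ is the vector which that lemma associates to $e_{mN},\dots,e_{mN+N}$.

Start with the finite sequence $e_{-MN},\dots,e_{MN}$. For $m=-M,\dots,M-1$ in this order, insert $w_m$ immediately after $e_{mN+1}$. When $w_m$ is inserted, the vectors $e_{mN},\dots,e_{mN+N}$ are still consecutive, since all earlier insertions lie to the left of $e_{mN}$. By Lemma~\ref{lem:insert}, the sequence stays weakly convex. Deleting the $e_{mN}$ and letting $M$ grow, we see that the mutated helix is weakly convex. Its threads are bases, so it is convex by Lemma~\ref{lem:strict}.
\end{proof}

We turn now to geometry. On $\bP^n$ we have the full exceptional collection $(\cO,\dots,\cO(n))$ of \cite{Be}. On a quadric of dimension $n=2l-1$ we have the full exceptional collection $(\cS,\cO,\dots,\cO(n-1))$ of \cite{Ka}, where the spinor bundle $\cS$ fits into an exact sequence \cite{Ot}
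\begin{equation}\label{eq:spinor}
0\longrightarrow\cS\longrightarrow\cO^{\oplus2^l}\longrightarrow\cS(1)\longrightarrow0.
\end{equation}
Each collection extends to a helix by $E_{i+N}=E_i\otimes\omega_X^{-1}$. Mutations of objects are defined by the triangles
$$L_EF\to\mathrm{RHom}(E,F)\otimes E\to F,\qquad E\to\mathrm{RHom}(E,F)^*\otimes F\to R_FE.$$
We use the following results of \cite{BP}. A full exceptional collection of $N$ sheaves on $X$ generates a {\it geometric} helix, meaning that $\Ext^p(E_i,E_j)=0$ for $i\leq j$ and $p\neq0$, and every mutation of a geometric helix is geometric. The terms of a constructible helix are in fact vector bundles \cite{Bo,Po}.

Let $V=K_0(X)\otimes\bR$ with its Euler form. By Serre duality, $T$ is multiplication by $[\omega_X^{-1}]$. The classes of a constructible helix form a numerical helix, compatibly with mutation. Its Hom matrix is given by
\begin{equation}\label{eq:hom}
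H_{ij}=\dim\Hom(E_i,E_j)\qquad\text{for all }i,j.
\end{equation}
Indeed, this is geometricity when $i\leq j$ and exceptionality when $j<i<j+N$. When $i\geq j+N$ we have $\Hom(E_i,E_j)=\Ext^n(E_j,E_{i-N})^*=0$.

\begin{theorem}\label{thm:examples}
The classes of a constructible helix on $X$ form a convex numerical helix.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:mutate}, we need only consider the two initial helices. The Chern character identifies $V$ with $\bR[h]/(h^N)$. Let $u=e^h$ be the class of $\cO(1)$. In the basis $h^a/a!$, the vector $u^j$ has coordinates $(1,j,\dots,j^n)$. So $(u^j)_{j\in\bZ}$ is convex for the orientation given by this basis, by Vandermonde's formula. This settles the case of $\bP^n$.

For the quadric, note that inserting the sum of two neighbouring vectors between them preserves weak convexity, by multilinearity. Hence
$$\dots,\ u^j,\ u^j+u^{j+1},\ u^{j+1},\ u^{j+1}+u^{j+2},\ \dots$$
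is weakly convex. Multiplication by $1+u$ has positive determinant. It sends $[\cO(j)]$ to $u^j+u^{j+1}$ and, by (\ref{eq:spinor}), sends $[\cS(j)]$ to $2^lu^j$. It thus takes Kapranov's helix to a subsequence of the displayed sequence, up to positive scalars. We conclude by Lemma~\ref{lem:strict}.
\end{proof}

Following \cite{LO}, an {\it $n$-dimensional noncommutative minifold} is a smooth proper noncommutative scheme with a full exceptional collection of length $n+1$ generating a geometric helix, such that $T$ is unipotent with a single Jordan block.

\begin{proposition}\label{prop:three}
The classes of a full geometric helix on a three-dimensional noncommutative minifold form a convex numerical helix.
\end{proposition}
\begin{proof}
The main theorem of \cite{LO} states that the Gram matrix $A$ of a thread lies in one of five mutation classes. Two are those of the helices on $\bP^3$ and the quadric threefold treated above. The other three are represented by the matrices in the following table, where we list the entries $(A_{01},A_{02},A_{03};A_{12},A_{13};A_{23})$. By Theorem~\ref{thm:mutate}, it suffices to treat these.
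$$\begin{array}{c|c|c|c}
&X_{22}&V_5&M_{72}\\ \hline
A&(4,3,7;4,20;7)&(5,3,5;5,18;5)&(3,7,6;6,7;3)\\
p&(-3,2,-3,1)&(-2,1,-2,1)&(-1,1,-1,1)\\
\ell&(2,-1,1,0)&(3,-1,1,0)&(4,-3,1,0)\\
Ap&(3,10,4,1)&(2,9,3,1)&(1,2,2,1)\\
A\ell&(1,3,1,0)&(1,4,1,0)&(2,3,1,0)\\
c&1&2&6
\end{array}$$
In each column, the vectors $p,\ell$ satisfy $(A+A^t)p=0$ and $(A+A^t)\ell=cAp$. Put $r=\chi(-,p)$ and $d=-\chi(-,\ell)$, whose values on the thread are the entries of $Ap$ and $-A\ell$. By (\ref{eq:T}), we have $r\circ T=r$ and $d\circ T=d+cr$. The table now shows that $r(e_i)>0$ for all $i\in\bZ$, that $d(e_i)/r(e_i)$ is strictly increasing, and that $r(p)=d(p)=0$. Hence
$$\omega_1=r,\quad\omega_2=r\wedge d,\quad\omega_3=\det(-,-,-,p),\quad\omega_4=\det$$
is a flag. By (\ref{eq:chidet}), $\omega_3(e_{i-3},e_{i-2},e_{i-1})=r(e_i)$. So all four forms are positive on intervals, and Lemma~\ref{lem:fekete} applies.
\end{proof}

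\begin{question}\label{qu:all}
Does Proposition~\ref{prop:three} hold for all noncommutative minifolds of dimension at least four?
\end{question}

\section{The flag at infinity}\label{sec:flag}

In this section, we attach to a convex helix a positive flag which is preserved by $T$, and use it to prove Theorem~\ref{thm:mainChern}. For use in Section~\ref{sec:sub}, we allow additional vectors to the left of the helix.

\begin{proposition}\label{prop:flag}
Let $\Lambda=\Lambda_0\sqcup\bZ$, where $\Lambda_0$ precedes $\bZ$ and is either empty or has no least element. Let $(v_i)_{i\in\Lambda}$ be convex, and suppose that $T\in GL(V)$ satisfies $Tv_i=v_{i+N}$ for $i\in\bZ$.
\begin{enumerate}
\item There is a flag which is positive on $(v_i)_{i\in\Lambda}$, with $\omega_N=\det$, such that $T^*\omega_k=\lambda_1\cdots\lambda_k\,\omega_k$ for positive numbers $\lambda_1,\dots,\lambda_N$. These are the eigenvalues of $T$.
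\item If $\Lambda_0$ is nonempty, then $\lambda_1<\dots<\lambda_N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $1\leq k<N$. For $m\in\bZ$, let $B_m=\{m+1,\dots,m+N-k\}$ and consider the decomposable $k$-form
$$\alpha_m=\det(-,\dots,-,v_{m+1},\dots,v_{m+N-k}).$$
Let $Ja$ and $Jb$ be $k$-element subsets of $\Lambda$ with $a<b$. For large $m$ we have $\alpha_m(Ja)/\alpha_m(Jb)=\rho(JB_m)$, in the notation of Lemma~\ref{lem:ratio}. By that lemma, this ratio decreases with $m$. It is bounded below by $\rho(JB)>0$, where $B$ is any set of $N-k$ indices smaller than those of $Ja$. It therefore has a positive limit.

Any two $k$-element sets are connected by exchanging one element at a time. So if we fix one such set $I_0$, then $\alpha_m(I)/\alpha_m(I_0)$ has a positive limit for every $I$. Since the $v_i$ span $V$, the forms $\alpha_m/\alpha_m(I_0)$ converge to a form $\omega_k$ with $\omega_k(I)>0$ for all $I$. The Grassmannian is closed in its Pl\"ucker embedding, so $\omega_k$ is decomposable and
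$$\ker\omega_k=\lim_{m\to\infty}\operatorname{span}(v_{m+1},\dots,v_{m+N-k}).$$
This formula shows that the kernels are nested and $T$-invariant. Together with $\omega_N=\det$, we obtain a positive flag $\omega_k=\phi_1\wedge\dots\wedge\phi_k$ such that $T^*$ is triangular in the basis $(\phi_k)$. Let $\lambda_k$ be its diagonal entries. For $I\subset\bZ$ we have $\lambda_1\cdots\lambda_k=\omega_k(I+N)/\omega_k(I)>0$, which proves part~(1).

For part~(2), fix $k<N$, let $\omega'_k=\omega_{k-1}\wedge\phi_{k+1}$, and put $s(I)=\omega'_k(I)/\omega_k(I)$. For $a<b$ and $|J|=k-1$, the Desnanot--Jacobi identity gives
$$\omega_k(Ja)\,\omega'_k(Jb)-\omega_k(Jb)\,\omega'_k(Ja)=\omega_{k-1}(J)\,\omega_{k+1}(Jab)>0.$$
Thus $s(I)$ strictly increases when an element of $I$ is replaced by a larger one. It follows that the numbers $s_m=s(\{1,\dots,k\}-mN)$ strictly decrease, and that they are bounded below by $s(I_*)$ for any $k$-element set $I_*\subset\Lambda_0$. Hence $s_m-s_{m+1}\to0$ as $m\to\infty$.

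On the other hand, triangularity gives a constant $\gamma$ such that
$$s(I+N)=\frac{\lambda_{k+1}}{\lambda_k}s(I)+\gamma\qquad\text{for all }I\subset\bZ.$$
Therefore $s_m-s_{m+1}=(\lambda_k/\lambda_{k+1})^m(s_0-s_1)$, and we must have $\lambda_k<\lambda_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainChern}]
By Theorem~\ref{thm:examples}, we may apply Proposition~\ref{prop:flag}(1) to the classes $[E_i]$, with $\Lambda_0$ empty. Let $\iota>0$ be the index of $X$. The operator $T$ is multiplication by $e^{\iota h}$ on $\bR[h]/(h^N)$, so it has a single Jordan block. Its only invariant subspace of codimension $k+1$ is the ideal $(h^{k+1})$. Hence $\ch_0\wedge\dots\wedge\ch_k$ is a nonzero multiple of $\omega_{k+1}$. For fixed $k$, the determinants in the theorem are thus nonzero and all have the same sign. To find the sign, take $i_b=bN$. Multiplication by $\ch(E_0)$ is triangular with diagonal entries $\rank E_0$, so this determinant is
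$$(\rank E_0)^{k+1}\det\bigl((\iota b)^a/a!\bigr)_{a,b=0}^k,$$
which is positive.
\end{proof}

\section{Factoring the Hom matrix}

In this section, we prove that the Hom matrix of a convex helix is totally nonnegative. The method is a discrete form of the classical factorization of a disconjugate differential operator by means of Wronskians.

Fix a convex numerical helix $(e_i)$, together with the flag given by Proposition~\ref{prop:flag}(1). Put $\tau_0(i)=1$, and for $1\leq k\leq N$ let
\begin{equation}\label{eq:weights}
\tau_k(i)=\omega_k(e_{i-k+1},\dots,e_i),\qquad x_i^{(k)}=\frac{\tau_{k-1}(i-1)\,\tau_k(i+1)}{\tau_{k-1}(i)\,\tau_k(i)}.
\end{equation}
Let $C_k$ be the upper unitriangular $\bZ\times\bZ$ matrix whose $(i,j)$ entry is $x_i^{(k)}x_{i+1}^{(k)}\cdots x_{j-1}^{(k)}$ for $i<j$.

\begin{theorem}\label{thm:factor}
The sequence $x^{(k)}$ is positive and $N$-periodic, and its product over a period is $\lambda_k$. Furthermore,
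$$H=C_NC_{N-1}\cdots C_1.$$
\end{theorem}
\begin{proof}
The first assertion follows from $\tau_k(i)>0$ and $\tau_k(i+N)=\lambda_1\cdots\lambda_k\,\tau_k(i)$. For the second, let $H^{(0)}$ be the identity matrix. For $1\leq k\leq N$, let $H^{(k)}$ be the upper unitriangular matrix with
$$H^{(k)}_{ij}=\frac{\omega_k(e_{i-k+1},\dots,e_{i-1},e_j)}{\tau_k(i)}\qquad\text{for }j\geq i.$$
By (\ref{eq:chidet}) we have $H^{(N)}=H$. We claim that
\begin{equation}\label{eq:recursion}
H^{(k)}_{ij}=H^{(k-1)}_{ij}+x_i^{(k)}H^{(k)}_{i+1,j}.
\end{equation}
This is clear for $j\leq i$. It is also clear for $k=1$, where $H^{(1)}_{ij}=\tau_1(j)/\tau_1(i)$ for $j\geq i$. In the remaining cases, apply (\ref{eq:flag}) with $J=\{i-k+2,\dots,i-1\}$ and $(a,b,c)=(i-k+1,i,j)$. We obtain
$$\tau_k(i)\tau_{k-1}(i)H^{(k)}_{ij}=\tau_k(i)\tau_{k-1}(i)H^{(k-1)}_{ij}+\tau_k(i+1)\tau_{k-1}(i-1)H^{(k)}_{i+1,j},$$
which is (\ref{eq:recursion}). Iterating (\ref{eq:recursion}) in $i$ gives $H^{(k)}=C_kH^{(k-1)}$, and the theorem follows.
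\end{proof}

\begin{corollary}\label{cor:minors}
The minor of $H$ with rows $i_1<\dots<i_m$ and columns $j_1<\dots<j_m$ is nonnegative. It is positive if and only if $i_a\leq j_a$ for all $a$, and $j_a\leq i_{a+N}-N$ for all $a\leq m-N$.
\end{corollary}
\begin{proof}
Each $C_k$ is conjugate, by a positive diagonal matrix, to the upper triangular matrix with ones on and above the diagonal. The minor of the latter with rows $(i_a)$ and columns $(j_a)$ is one if $i_1\leq j_1<i_2\leq j_2<\cdots$, and is zero otherwise. Apply the Cauchy--Binet formula, whose sums are finite by triangularity. It shows that the minor of $H$ is nonnegative, and that it is positive exactly when there are integers $i^s_a$, $0\leq s\leq N$, with
$$i^0_a=i_a,\qquad i^N_a=j_a,\qquad i^s_a\leq i^{s+1}_a<i^s_{a+1}.$$
Here indices with subscript greater than $m$ are read as $+\infty$. These conditions imply the stated inequalities. Conversely, given the inequalities, we may take $i^s_a=\min(j_a,\,i_{a+s}-s)$.
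\end{proof}

For a constructible helix on $X$, the operator $T$ is unipotent, so all $\lambda_k=1$. In view of (\ref{eq:hom}) and Theorem~\ref{thm:examples}, this completes the proof of Theorem~\ref{thm:mainTP}.

\begin{example}
Let $X=\bP^2$, let $r_i=\rank E_i$, and let $p$ be the class of a point. Up to positive scalars, $\omega_1$ is the rank and $\omega_2=\det(-,-,p)$, so $\tau_2(i)=r_{i+1}$ by (\ref{eq:chidet}). Since $r_{i+2}=r_{i-1}$, the entries of $H$ just above the diagonal are
$$\dim\Hom(E_i,E_{i+1})=x_i^{(1)}+x_i^{(2)}+x_i^{(3)}=\frac{r_{i+1}}{r_i}+\frac{r_{i-1}^2}{r_ir_{i+1}}+\frac{r_i}{r_{i+1}}.$$
The left hand side equals $3r_{i-1}$ by \cite{Ru}, so this is Markov's equation.
\end{example}

The factorization also bounds from below the number of generators of the endomorphism algebra of a helix. The bound is attained by $(\cO(i))$ on $\bP^n$.

\begin{corollary}
Every convex numerical helix satisfies $\prod_{i=0}^{n}H_{i,i+1}\geq N^N$.
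\end{corollary}
\begin{proof}
We have $H_{i,i+1}=\sum_kx_i^{(k)}$. H\"older's inequality shows that the $N$-th root of the product is at least $\sum_k\lambda_k^{1/N}$. This sum is at least $N$, because $\prod_k\lambda_k=\det T=1$.
\end{proof}

\section{Serre operators of subcollections}\label{sec:sub}

Any $m$ vectors of an exceptional basis form an exceptional basis of their span $W$. They thus generate a numerical helix of period $m$ in $W$, whose translation $T_W$ is defined by $\chi(T_Wx,y)=(-1)^{m-1}\chi(y,x)$ for $x,y\in W$. In this section, we show that these smaller helices inherit convexity. The translates of an omitted vector supply the additional vectors needed in Proposition~\ref{prop:flag}(2).

\begin{theorem}\label{thm:spectrum}
Let $W$ be the span of $m$ vectors in a thread of a convex numerical helix, where $1\leq m<N$. Then $T_W$ has $m$ distinct positive eigenvalues. If $m\geq2$, the helix in $W$ generated by these vectors is convex.
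\end{theorem}
\begin{proof}
If $m=1$ then $T_W=1$, so assume $m\geq2$. By removing one vector at a time, we may assume $m=n$. Left mutations move the omitted vector to the front of the thread without changing the others. By Theorem~\ref{thm:mutate}, we may therefore assume that $W$ is spanned by $e_1,\dots,e_n$. Let $(f_i)_{i\in\bZ}$ be the helix in $W$ with $f_i=e_i$ for $1\leq i\leq n$.

Let $\pi\colon V\to W$ be the projection along $e_0$. The normalized volume form on $W$ satisfies
$${\det}_W(\pi x_1,\dots,\pi x_n)=\det(e_0,x_1,\dots,x_n).$$
For $t\geq1$, put $g_t=-\pi(T^{-t}e_0)$. We claim that the sequence
$$\dots,g_3,g_2,g_1,\quad\dots,f_{-1},f_0,f_1,\dots,$$
in which every $g_t$ precedes every $f_i$, is convex. The theorem then follows from Proposition~\ref{prop:flag}, applied to $W$ and $T_W$.

Let $t_1>\dots>t_p\geq1$ and let $J\subset\bZ$ have $n-p$ elements. Write $f_J$ for the list of the $f_j$, $j\in J$, in increasing order. Moving $e_0$ past $p$ vectors cancels the signs in the $g_t$, so
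\begin{equation}\label{eq:project}
{\det}_W(g_{t_1},\dots,g_{t_p},f_J)=\det(T^{-t_1}e_0,\dots,T^{-t_p}e_0,e_0,f_J).
\end{equation}

Suppose first that $J$ is empty or an interval. Then $f_J$ is part of a thread $(f_{i+1},\dots,f_{i+n})$. By (\ref{eq:round}) for $W$, this thread is obtained from $(e_1,\dots,e_n)$ by mutations. Hence $(e_0,f_{i+1},\dots,f_{i+n})$ is obtained from $(e_0,\dots,e_n)$ by mutations, and it generates a convex helix in $V$ by Theorem~\ref{thm:mutate}. The vectors on the right hand side of (\ref{eq:project}) occur in this helix in increasing order. Thus (\ref{eq:project}) is positive.

Now let $J$ be arbitrary and nonempty. Extend the list $g_{t_1},\dots,g_{t_p}$ on the left, using larger values of $t$, to a list of $n-1$ vectors. For $1\leq k\leq n$, let $G_k$ consist of the last $n-k$ vectors of this list, and put $\eta_k={\det}_W(G_k,-,\dots,-)$. By the previous paragraph, $\eta_k$ is positive on any $k$ consecutive terms of $(f_i)$. The $\eta_k$ are thus nonzero decomposable forms with nested kernels, and Lemma~\ref{lem:fekete} shows that they form a positive flag on $(f_i)$. In particular $\eta_{n-p}(f_J)>0$. This is the left hand side of (\ref{eq:project}), and the claim is proved.
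\end{proof}

\begin{corollary}\label{cor:hpoly}
Let $(e_i)$ be a convex numerical helix and let $W$ be the span of $e_{-n},\dots,e_{-1}$. Then
$$\sum_{m\geq0}\chi(e_0,T^me_0)\,z^m=\frac{\det(1+zT_W)}{\det(1-zT)},$$
and the numerator has $n$ distinct negative roots.
\end{corollary}
\begin{proof}
The functional $\chi(e_0,-)$ vanishes on $W$ and takes the value one on $e_0$. So the series is the last diagonal entry of $(1-zT)^{-1}$ in the basis $e_{-n},\dots,e_0$. By Cramer's rule, it equals $\det(1-z\,\pi T|_W)/\det(1-zT)$, where $\pi\colon V\to W$ is the projection along $e_0$. For $x,y\in W$ we have
$$\chi(\pi Tx,y)=\chi(Tx,y)=(-1)^n\chi(y,x)=-\chi(T_Wx,y).$$
Hence $\pi T|_W=-T_W$, which gives the formula. The last assertion follows from Theorem~\ref{thm:spectrum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainSerre}]
The classes $[E_i]$ form a convex helix by Theorem~\ref{thm:examples}. On $W=K_0(\mathcal{A})\otimes\bR$, the Serre functor of $\mathcal{A}$ acts as $(-1)^{m-1}T_W^{-1}$, so part~(1) follows from Theorem~\ref{thm:spectrum}. For part~(2), reindex so that $E=E_0$, and apply (\ref{eq:hom}) and Corollary~\ref{cor:hpoly}, noting that $\det(1-zT)=(1-z)^N$.
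\end{proof}

\end{document}
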